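\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\Pic}{{\rm Pic}_{C,\mathfrak{m}}}
\newcommand{\Hone}{{\rm H}^1}
\newcommand{\W}{{\rm W}}
\newcommand{\Sw}{{\rm Sw}}
\newcommand{\fil}{{\rm fil}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}

\begin{document}

\title{Pencils of divisors and geometric class field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of geometric class field theory for curves over a perfect field, with arbitrary modulus. Both directions of the conductor bound follow from one identity for the trace of a Witt vector, applied to pencils of divisors.
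\end{abstract}

\section{Introduction}

Consider a smooth projective geometrically connected curve $C$ over a perfect field $k$, an effective divisor $\m=\sum n_PP$ on $C$, possibly zero, and the open curve $U=C\setminus\m$. Line bundles on $C$ trivialized along $\m$ are classified by a group scheme $\Pic=\coprod_{d\in\Z}\Pic^d$, whose identity component is the generalized jacobian. We write $\alpha:U\to\Pic^1$ for the map $x\mapsto(\mathcal{O}_C(x),1)$.

A character $\chi\in\Hone(U,\QZ)$ is {\it bounded by} $\m$ if its Swan conductors satisfy $\Sw_P(\chi)\le n_P-1$ for all $P\in\m$. An abelian covering of $U$ has {\it ramification bounded by} $\m$ if all the characters of its group are bounded by $\m$. A {\it connected abelian covering} of $(\Pic^0,\Pic^1)$ consists of an \'etale isogeny $G^0\to\Pic^0$ of connected smooth commutative groups which is Galois, i.e.\ has constant kernel, and a $G^0$-torsor $G^1$ with an equivariant map $G^1\to\Pic^1$.

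\begin{thm}\label{main}
For every connected abelian covering $(G^0,G^1)$ of $(\Pic^0,\Pic^1)$, the scheme $U\times_{\Pic^1}G^1$ is a geometrically connected abelian covering of $U$ with ramification bounded by $\m$. All geometrically connected abelian coverings of $U$ with ramification bounded by $\m$ are of this form.
\end{thm}

The theorem goes back to Rosenlicht \cite{Ros} and Lang \cite{Lang}. Their proof, presented in \cite{Serre}, rests on the universal property of generalized jacobians. Deligne treated the unramified and tame cases by spreading a character over the symmetric power $U^{(d)}$ and descending it to $\Pic^d$ (see \cite{Lau} for the unramified case). His method was extended to wild ramification in two ways. Takeuchi \cite{Tak} compactifies $U^{(d)}\to\Pic^d$ by a blow-up and computes refined Swan conductors along the boundary, where the residue fields are imperfect. Guignard \cite{Gui} controls the ramification by geometric local class field theory. A different proof, by Campbell and Hayash \cite{CH}, reduces to the duality theorem of Contou-Carr\`ere; Yamashiro \cite{Yam} builds on it and on the universal property. The last three papers also treat more general bases or coefficients, which are not considered here.

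We follow Deligne's method and need none of these additional tools. As in \cite{Tak}, Theorem \ref{main} is deduced from a statement on characters. Call $\rho\in\Hone(\Pic,\QZ)$ {\it multiplicative} if its pull back by the addition $\Pic\times\Pic\to\Pic$ is ${\it pr}_1^*\rho+{\it pr}_2^*\rho$, and similarly for $\Pic^0$.

\begin{thm}\label{main2}
Pull back by $\alpha$ is an isomorphism from the group of multiplicative characters in $\Hone(\Pic,\QZ)$ onto the group of characters in $\Hone(U,\QZ)$ bounded by $\m$.
\end{thm}

\begin{thm}\label{main3}
If $k$ is algebraically closed, restriction to $\Pic^0$ identifies these groups with the group of multiplicative characters in $\Hone(\Pic^0,\QZ)$.
\end{thm}

Here is the argument. For $\m>0$ and large $d$, the fibers of $U^{(d)}\to\Pic^d$ are affine spaces. Up to a fixed divisor, a line in a fiber is the pencil $\lambda\mapsto f^{-1}(\lambda)$ of a function $f$ with polar divisor $\ge\m$. The character induced by $\chi$ on this line is the trace of $\chi$ along $f$. At $\lambda=\infty$, a pole $Q$ of order $e$ contributes no wild ramification if $\Sw_Q(\chi)<e$, and does contribute some if $\Sw_Q(\chi)=e$. The first fact gives the descent, and the second gives the bound in the opposite direction. Both hold because the trace multiplies the leading coefficient of a Witt vector by $e$, which is formula (\ref{key}) below.

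The simplification lies in this treatment of ramification, and several ingredients are borrowed. The construction on symmetric powers and the passage from large degrees to all degrees are those of Deligne's method, as in \cite{Tak}. We recall the reduction to lines from \cite{Gui}, which is the proof closest to ours. Traces along functions are a classical tool for studying moduli \cite[Chapter III]{Serre}, and upper bounds for conductors of traces appear in \cite{RS}. We recall the description (\ref{fil}) of the filtration on Witt vectors from work of Koizumi \cite{Koi}. Lemma \ref{lead} is a form of the classical reduction of Artin--Schreier--Witt equations, and Proposition \ref{local} takes the place of Takeuchi's conductor formula on the blow-up.

We take for granted the existence and standard properties of $\Pic$ and of symmetric powers, the Riemann--Roch and base change theorems, Kummer and Artin--Schreier--Witt theory, and generalities on fundamental groups \cite{SGA1}, including the simple connectedness of projective spaces over an algebraically closed field.

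We abbreviate $\Hone(X,\QZ)$ to $\Hone(X)$ and identify its $n$-torsion with $\Hone(X,\Z/n\Z)$. For $\xi\in\Hone(X)$ and a point $x:T\to X$, we put $\xi(x):=x^*\xi\in\Hone(T)$. A $k$-point is regarded as a $T$-point for every $k$-scheme $T$. In this notation, $\rho$ is multiplicative if and only if $\rho(x+y)=\rho(x)+\rho(y)$ for all $T$ and all $T$-points $x,y$.

\section{Preliminaries}

We begin with Swan conductors in characteristic $p>0$. Fix $m\ge0$ and write $\W$ for Witt vectors $a=(a_0,\dots,a_m)$ of length $m+1$. The Frobenius $Fa=(a_i^p)_i$ is additive, and a Teichm\"uller element acts by $[z]a=(z^{p^i}a_i)_i$. For an $\mathbb{F}_p$-algebra $B$, Artin--Schreier--Witt theory gives a functorial surjection
\[
\delta:\W(B)\to\Hone(\Spec B,\Z/p^{m+1}\Z),\qquad \ker\delta=(F-1)\W(B).
\]

Let $L$ be a field of characteristic $p$ with a normalized discrete valuation $v$, valuation ring $R$ and perfect residue field $\kappa$. For $n\ge0$, put
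\[
\fil_n=\{a\in\W(L)\mid p^{m-i}v(a_i)\ge-n\text{ for all }i\}.
\]
The Swan conductor of a character of $L$ killed by $p^{m+1}$ is the least $n\ge0$ such that the character lies in $\delta(\fil_n)$. This is the definition of Brylinski \cite{Bry} and Kato \cite{Kato}, also used in \cite{Tak}. It agrees with the definition by ramification groups, but we will not use that comparison.

Let $z\in L$ have valuation $e\ge1$. The $i$th component of $[z]F^ma$ has valuation $p^i(e+p^{m-i}v(a_i))$. Hence
\begin{equation}\label{fil}
a\in\fil_e\iff[z]F^ma\in\W(R).
\end{equation}
In particular $\fil_e$ is a subgroup, as is $\fil_0=\W(R)$. For $a\in\fil_e$, define the {\it leading coefficient} $c_z(a)\in\W(\kappa)$ to be the reduction of $[z]F^ma$. The map $c_z:\fil_e\to\W(\kappa)$ is a homomorphism with kernel $\fil_{e-1}$.

\begin{lm}\label{lead}
For $a\in\fil_e$, we have $\Sw(\delta a)<e$ if and only if $e\cdot c_z(a)=0$.
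\end{lm}

\begin{proof}
The first condition means that $a\in\fil_{e-1}+\ker\delta$. So we must show that $c_z$ maps $\fil_e\cap\ker\delta$ onto the $e$-torsion of $\W(\kappa)$.

For $b\in\W(L)$, let $\ell(b)$ be the least $n\ge0$ with $b\in\fil_n$. Then $\ell(Fb)=p\ell(b)$, and therefore $\ell(Fb-b)=p\ell(b)$. Thus $Fb-b\in\fil_e$ if and only if $Fb\in\fil_e$. In that case $b\in\fil_{e-1}$, so $c_z(Fb-b)=c_z(Fb)$.

The $i$th component of $c_z(Fb)$ is the residue of $(zb_i^{p^{m+1-i}})^{p^i}$. It is zero if $p^{m+1-i}\nmid e$. If $p^{m+1-i}\mid e$, it takes every value as $b_i$ varies, since $\kappa$ is perfect. The vectors so obtained are exactly those killed by $e$, because a vector whose first non-zero component has index $i$ has order $p^{m+1-i}$.
\end{proof}

For $\chi\in\Hone(U)$ and a closed point $P\in C$, the integer $\Sw_P(\chi)$ is the Swan conductor of the $p$-primary part of $\chi$ for the valuation $v_P$ of $k(C)$. In characteristic zero we put $\Sw_P(\chi)=0$. If $P\in U$, then $\Sw_P(\chi)=0$ by the surjectivity of $\delta$ for $\mathcal{O}_{C,P}$.

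The criterion in Lemma \ref{lead} is unaffected by extensions of ramification index one with perfect residue field. Hence {\it the Swan conductors, and the property of being bounded by $\m$, do not change when $k$ is replaced by an algebraically closed extension.} The criterion also shows that the choice of $m$ is irrelevant, since the shift $V$ to vectors of length $m+2$ satisfies $c_z(Va)=VFc_z(a)$.

\medskip

Next we evaluate characters on divisors, in any characteristic. The $T$-points of the smooth scheme $U^{(d)}=U^d/\mathfrak{S}_d$ are the effective Cartier divisors on $U_T$ which are finite and flat of degree $d$ over $T$.

\begin{lm}\label{sym}
For $\chi\in\Hone(U)$, there is a unique $\chi^{(d)}\in\Hone(U^{(d)})$ whose pull back to $U^d$ is $\sum_j{\it pr}_j^*\chi$. If we write $\chi(D):=\chi^{(d)}(D)$ for $D\in U^{(d)}(T)$, then
\[
\chi(D+D')=\chi(D)+\chi(D').
\]
The construction is additive in $\chi$ and commutes with shrinking $U$ and extending $k$.
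\end{lm}

\begin{proof}
For any subgroup $\Gamma\subset\mathfrak{S}_d$, the map $\Hone(U^d/\Gamma)\to\Hone(U^d)$ is injective. Indeed, let $s$ be a lift of $U^d\to U^d/\Gamma$ to a finite \'etale covering of $U^d/\Gamma$. For $\sigma\in\Gamma$, the lifts $s$ and $s\sigma$ agree on the diagonal, hence on the connected scheme $U^d$. So $s$ descends to a section. Taking $\Gamma=\mathfrak{S}_d$, and $\Gamma=\mathfrak{S}_d\times\mathfrak{S}_{d'}\subset\mathfrak{S}_{d+d'}$, we see that only the existence of $\chi^{(d)}$ remains to be proved.

Represent $\chi$ by a $\Z/n\Z$-torsor $Y\to U$, and let $E$ be the contracted product of the torsors ${\it pr}_j^*Y$ on $U^d$. It is $\mathfrak{S}_d$-equivariant. Lift a geometric point $x=(x_j)$ of $U^d$ to $(y_j)\in Y^d$ so that $y_i=y_j$ whenever $x_i=x_j$. The stabilizer of $x$ fixes the image of $(y_j)$ in $E_x$, so it acts trivially on the torsor $E_x$. The map $\pi:U^d\to U^{(d)}$ is finite and its geometric fibers are the orbits. Hence the stalk of the sheaf $(\pi_*E)^{\mathfrak{S}_d}$ at $\pi(x)$ is $E_x$. This sheaf is therefore a $\Z/n\Z$-torsor with pull back $E$.
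\end{proof}

Now let $k$ be algebraically closed of characteristic $p$, and let $f\in k(C)$ be non-constant. We do not require $f:C\to\mathbb{P}^1$ to be separable. Put $z=1/f$ and $K=k((z))$. For a pole $Q$ of $f$, of order $e_Q$, let $L_Q$ be the completion of $k(C)$ at $Q$. Then
\begin{equation}\label{split}
k(C)\otimes_{k(z)}K=\prod_{Q}L_Q,\qquad [L_Q:K]=e_Q.
\end{equation}
Thus $D_Q:=\Spec L_Q$ is a divisor of degree $e_Q$ on $U_K$, lying over the generic point of $U$.

\begin{pr}\label{local}
Let $\chi\in\Hone(U)$ be killed by $p^{m+1}$, and assume that $\Sw_Q(\chi)\le e_Q$. Then $\chi(D_Q)\in\Hone(\Spec K)$ vanishes if and only if $\Sw_Q(\chi)<e_Q$.
\end{pr}

\begin{proof}
Put $e=e_Q$. Choose $a\in\W(k(C))$, in $\fil_e$ for $v_Q$, which represents $\chi$ at the generic point. On some non-empty affine open $U'\subset U$, the vector $a$ is regular and $\chi=\delta a$. The components of $\sum_j{\it pr}_j^*a$ are symmetric functions on $U'^e$, so this vector is defined on $U'^{(e)}$. By the uniqueness in Lemma \ref{sym}, it represents $\chi^{(e)}$ there. Hence $\chi(D_Q)=\delta\tau$, where $\tau\in\W(K)$ is its value at $D_Q$. Over an algebraic closure $\overline{K}$ we have
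\[
\tau=\sigma_1(a)+\dots+\sigma_e(a),
\]
where the $\sigma_j$ are the $K$-embeddings $L_Q\to\overline{K}$, each repeated as often as the inseparable degree. Since they fix $z$,
\[
[z]F^m\tau=\sum_{j=1}^e\sigma_j([z]F^ma).
\]
The $\sigma_j$ preserve integrality and induce the identity on the residue field $k$. So each summand is integral with reduction $c_z(a)$. By (\ref{fil}) for the field $K$, in which $z$ has valuation $1$, we get $\tau\in\fil_1$ and
\begin{equation}\label{key}
c_z(\tau)=e\cdot c_z(a).
\end{equation}
Applying Lemma \ref{lead} to both sides, we find that $\Sw(\delta\tau)=0$ if and only if $\Sw_Q(\chi)<e$. Finally, $\Sw(\delta\tau)=0$ is equivalent to $\delta\tau=0$, because $k[[z]]$ is strictly henselian.
\end{proof}

The last preliminary is a standard fact on descent (cf.\ \cite{KL}).

\begin{lm}\label{desc}
1. Let $q:X\to Y$ be a smooth surjection of smooth connected varieties, with geometrically connected fibers, and let $\eta$ be the generic point of $Y$. Then the sequence
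\[
0\to\Hone(Y)\to\Hone(X)\to\Hone(X_{\bar\eta})
\]
is exact.

2. Let $\Omega$ be an algebraically closed field. If $\xi\in\Hone(\A^N_\Omega)$ vanishes on every affine line defined over an algebraically closed extension of $\Omega$, then $\xi=0$.
\end{lm}

\begin{proof}
1. The sequence $\pi_1(X_{\bar\eta})\to\pi_1(X_\eta)\to\pi_1(\eta)\to1$ is exact \cite[IX, 6.1]{SGA1}, and a character of a normal variety is determined by its restriction to the generic point. Hence $q^*$ is injective, and a character $\xi$ of $X$ vanishing on $X_{\bar\eta}$ agrees on $X_\eta$ with the pull back of some $\theta\in\Hone(\eta)$. Let $Y'$ be the normalization of $Y$ in the cyclic extension defined by $\theta$. Normalization commutes with smooth base change, so $X\times_YY'$ is the \'etale covering of $X$ defined by $\xi$. As $q$ is faithfully flat, $Y'\to Y$ is \'etale. Thus $\theta$ extends to $Y$, and $q^*\theta=\xi$.

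2. We use induction on $N$, the case $N=0$ being trivial. The geometric generic fiber of the projection $\A^N\to\A^{N-1}$ is a line, so $\xi$ is the pull back of some $\xi'$ by 1. Since $\xi'$ is the restriction of $\xi$ to $\A^{N-1}\times\{0\}$, it satisfies the same hypothesis and is zero.
\end{proof}

\section{Generalized jacobians and pencils of divisors}

For $\m=0$, the scheme $\Pic$ is the Picard scheme of $C$. For $\m>0$, the $T$-points of $\Pic^d$ are the isomorphism classes of pairs $(\mathcal{L},\psi)$, where $\mathcal{L}$ is a line bundle of degree $d$ on $C_T$ and $\psi$ is a generating section of $\mathcal{L}|_{\m_T}$. Such pairs have no non-trivial automorphisms. In both cases, each $\Pic^d$ is smooth and geometrically connected. We consider the maps
\[
\alpha_d:U^{(d)}\to\Pic^d,\qquad D\mapsto[D]:=(\mathcal{O}_C(D),1),
\]
and call an integer $d$ {\it large} if $d>2g+\deg\m$, where $g$ is the genus of $C$.

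\begin{lm}\label{fiber}
For large $d$, the map $\alpha_d$ is smooth and surjective. If $\m=0$, its geometric fibers are projective spaces. If $\m>0$, its fiber over a geometric point $(\mathcal{L},\psi)$ is identified, by $s\mapsto{\rm div}(s)$, with the affine space of sections $s$ of $\mathcal{L}$ such that $s|_\m=\psi$.
\end{lm}

\begin{proof}
Let $\mathcal{L}$ be a line bundle of degree $d$ on $C_T$, and let ${\it pr}:C_T\to T$ be the projection. The first cohomology groups of $\mathcal{L}$ and $\mathcal{L}(-\m)$ vanish on the fibers. So ${\it pr}_*\mathcal{L}\to{\it pr}_*(\mathcal{L}|_{\m_T})$ is a surjection of vector bundles, compatible with base change.

If $\m>0$, giving a divisor $D$ with $[D]=(\mathcal{L},\psi)$ amounts to giving a section $s$ of $\mathcal{L}$ which lifts $\psi$. Hence $\alpha_d$ is a torsor under the vector bundle ${\it pr}_*(\mathcal{L}(-\m))$, for the universal $\mathcal{L}$. If $\m=0$, a Poincar\'e bundle $\mathcal{L}$ exists after a finite extension of $k$, and $\alpha_d$ is then the bundle of lines in ${\it pr}_*\mathcal{L}$.
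\end{proof}

Suppose that $k$ is algebraically closed. Call a non-constant function $f\in k(C)$ {\it admissible} if its polar divisor $f^*(\infty)$ is $\ge\m$. The graph of such an $f$ over $\A^1$ is a divisor on $U\times\A^1$, finite and flat over $\A^1$. It defines the pencil
\[
D_f:\A^1\to U^{(\deg f)},\qquad\lambda\mapsto f^*(\lambda).
\]

\begin{thm}\label{pencil}
Let $k$ be algebraically closed. A character $\chi\in\Hone(U)$ is bounded by $\m$ if and only if $\chi(D_f)=0$ in $\Hone(\A^1)$ for every admissible $f$.
\end{thm}

\begin{proof}
If the order $n$ of $\chi$ is invertible in $k$, both conditions hold, since $\Hone(\A^1,\Z/n\Z)=0$ by Kummer theory. So we may assume that $k$ has characteristic $p$ and that $\chi$ is $p$-primary. For an admissible $f$, the field $K=k((1/f))$ is the local field of $\mathbb{P}^1$ at $\infty$. By (\ref{split}) and Lemma \ref{sym},
\begin{equation}\label{sum}
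\chi(D_f)|_{\Spec K}=\sum_{Q\text{ pole of }f}\chi(D_Q).
\end{equation}
By Proposition \ref{local}, the poles lying in $U$ contribute zero.

Suppose that $\chi$ is bounded by $\m$. For $Q\in\m$ we have $\Sw_Q(\chi)<n_Q\le e_Q$, so the remaining terms vanish too. Thus $\chi(D_f)$ is unramified at $\infty$. It extends to $\mathbb{P}^1$ and is therefore zero.

Suppose instead that $\Sw_P(\chi)\ge n_P$ for some $P\in\m$. By weak approximation, there is a function $f$ with a pole of order exactly $\Sw_P(\chi)$ at $P$, and of order $n_Q+\Sw_Q(\chi)$ at every other $Q\in\m$. It is admissible. By Proposition \ref{local}, the term of $P$ is the only non-zero term in (\ref{sum}). Hence $\chi(D_f)\ne0$.
\end{proof}

We return to an arbitrary perfect field $k$.

\begin{cor}\label{descent}
If $\chi\in\Hone(U)$ is bounded by $\m$ and $d$ is large, then $\chi^{(d)}=\alpha_d^*\theta^d$ for a unique $\theta^d\in\Hone(\Pic^d)$.
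\end{cor}

\begin{proof}
By Lemmas \ref{fiber} and \ref{desc}.1, it suffices to show that $\chi^{(d)}$ vanishes on the geometric fibers of $\alpha_d$. For $\m=0$, these are simply connected. For $\m>0$, Lemma \ref{desc}.2 reduces us to a line in a fiber, over an algebraically closed extension $\Omega$ of $k$. The character $\chi$ remains bounded by $\m$ over $\Omega$.

Write the line as $\lambda\mapsto s_0-\lambda s_1$, where $s_0|_\m=\psi$, $s_1|_\m=0$ and $s_1\ne0$. As $s_0$ has no zero on $\m$, the function $f=s_0/s_1$ is admissible, and the divisor $B$ of common zeros of $s_0$ and $s_1$ lies in $U_\Omega$. As divisors over $\A^1_\Omega$, we have ${\rm div}(s_0-\lambda s_1)=B+D_f$. So the restriction of $\chi^{(d)}$ to the line is $\chi(B)+\chi(D_f)$. The first term comes from $\Hone(\Spec\Omega)=0$, and the second vanishes by Theorem \ref{pencil}.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{main2}]
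Let $\rho$ be multiplicative and put $\chi=\alpha^*\rho$. The pull back of $\alpha_d^*\rho$ to $U^d$ is $\sum_j{\it pr}_j^*\chi$, so Lemma \ref{sym} gives
\begin{equation}\label{rec}
\rho([D])=\chi(D)\qquad\text{for all }D\in U^{(d)}(T),\ d\ge1.
\end{equation}

To see that $\chi$ is bounded by $\m$, we may assume that $k$ is algebraically closed. Let $f$ be admissible and put $\mathcal{L}=\mathcal{O}_C(f^*(\infty))$. Then $D_f$ is the divisor of the section $f-\lambda\cdot1$ of $\mathcal{L}$, and the section $1$ vanishes on $\m$. Hence $[D_f]:\A^1\to\Pic$ is constant, with value $(\mathcal{L},f|_\m)$. By (\ref{rec}) we get $\chi(D_f)=0$, and Theorem \ref{pencil} applies.

For the rest of the proof, fix an effective divisor $D_0$ on $U$ of large degree, defined over $k$, and put $x_0=[D_0]$.

If $\chi=0$, then $\rho$ vanishes in large degrees, by (\ref{rec}) and Lemmas \ref{fiber} and \ref{desc}.1. The identity $\rho(x)=\rho(x+rx_0)-\rho(rx_0)$, with $r\gg0$, shows that it vanishes in every degree. Thus $\alpha^*$ is injective on multiplicative characters.

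Finally, let $\chi$ be any character bounded by $\m$. Corollary \ref{descent} gives a character $\theta$ on the union of the $\Pic^d$ with $d$ large, such that $\theta([D])=\chi(D)$. For large $d$ and $d'$, we have
\begin{equation}\label{add}
\theta(x+y)=\theta(x)+\theta(y)\qquad\text{on }\Pic^d\times\Pic^{d'}.
\end{equation}
Indeed, this holds after pull back by $\alpha_d\times\alpha_{d'}$ by Lemma \ref{sym}, and that pull back is injective by Lemma \ref{desc}.1. For any $d\in\Z$, define $\rho$ on $\Pic^d$ by
\[
\rho(x)=\theta(x+rx_0)-\theta(rx_0),
\]
where $r\ge1$ and $d+r\deg D_0$ is large. By (\ref{add}), $\rho$ is independent of $r$ and multiplicative. For $u\in U(T)$, we have
\[
\rho(\alpha(u))=\chi(u+rD_0)-\chi(rD_0)=\chi(u).
\]
Hence $\alpha^*\rho=\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
A point $x_1\in\Pic^1(k)$ gives a decomposition $\Pic=\Pic^0\times\Z x_1$. Since $\Hone(\Spec k)=0$, a multiplicative $\rho$ satisfies $\rho(x+dx_1)=\rho(x)$. So, on multiplicative characters, pull back by the projection to $\Pic^0$ is inverse to restriction.
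\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A$ be a finite abelian group. Write it as a product of groups $\Z/n\Z$ and take $n$-torsion in Theorem \ref{main2}. We find that $\alpha^*$ is a bijection from the multiplicative classes $\rho\in\Hone(\Pic,A)$ to the classes of $A$-torsors on $U$ with ramification bounded by $\m$. Moreover:
\begin{itemize}
\item[$(*)$] The torsor $\alpha^*\rho$ is geometrically connected if and only if the torsor $\rho|_{\Pic^0}$ is.
\end{itemize}
Indeed, an $A$-torsor over a connected variety is connected exactly when no non-zero homomorphism $A\to\QZ$ kills its class. So $(*)$ follows from Theorems \ref{main2} and \ref{main3} over $\bar{k}$.

Let $(G^0,G^1)$ be a connected abelian covering, and let $A$ be the kernel of $h:G^0\to\Pic^0$. Then $G^1\to\Pic^1$ is an $A$-torsor, and the connected group $G^0$ is geometrically connected. The properties claimed for the pull back to $U$ can be checked over $\bar{k}$. There we choose a point of $G^1$, with image $x_1\in\Pic^1$. The homomorphism
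\[
G^0\times\Z\to\Pic,\qquad(x,d)\mapsto h(x)+dx_1,
\]
is an $A$-torsor whose part of degree one is isomorphic to $G^1$. Its class is multiplicative, because the addition of $G^0\times\Z$ lifts that of $\Pic$ and is $A$-equivariant in each variable. The bijection above and $(*)$ now give the first assertion.

Conversely, let $Y\to U$ be a geometrically connected abelian covering with group $A$ and ramification bounded by $\m$. Its class is $\alpha^*\rho$ for a multiplicative $\rho$. For $i=0,1$, let $G^i\to\Pic^i$ be an $A$-torsor of class $\rho|_{\Pic^i}$. Then $G^1$ pulls back to $Y$, and $G^0$ is smooth and, by $(*)$, connected. It remains to define the group law and the action.

Since $\rho(0)=\rho(0)+\rho(0)$, there is a point $o\in G^0(k)$ above $0$. Multiplicativity provides maps
\[
\mu_i:G^0\times G^i\to G^i\qquad(i=0,1)
\]
which lift the addition and are $A$-equivariant in each variable. The map $\mu_i(o,-)$ is an automorphism of the $A$-torsor $G^i$, hence the translation by an element of $A$. After correcting $\mu_i$ by this element, we have $\mu_i(o,y)=y$.

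Two lifts of an addition map which are $A$-equivariant in each variable differ by a morphism from a product of schemes $\Pic^j$ to $A$. Such a morphism is constant, as its source is connected. Therefore the identities
\[
\mu_0(x,x')=\mu_0(x',x),\qquad\mu_i(\mu_0(x,x'),y)=\mu_i(x,\mu_i(x',y)),
\]
which hold for $x=x'=o$, hold everywhere. Lastly, consider
\[
G^0\times G^i\to G^i\times G^i,\qquad(x,y)\mapsto(\mu_i(x,y),y).
\]
This is a map of finite \'etale coverings over the isomorphism $\Pic^0\times\Pic^i\to\Pic^i\times\Pic^i$. By equivariance it is bijective on geometric fibers, so it is an isomorphism. For $i=0$, this shows that $G^0$ is a commutative group. For $i=1$, it shows that $G^1$ is a $G^0$-torsor. The kernel of $G^0\to\Pic^0$ is the constant group $A\cdot o$. Thus $(G^0,G^1)$ is a connected abelian covering which pulls back to $Y$.
\end{proof}

\end{document}
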